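\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Repeated quantum non-demolition measurements:\\ the optimal rate of collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauer, Benoist and Bernard proved that repeated non-demolition measurements collapse a quantum system at a relative entropy rate, when the measurement methods are selected by a Markov rule. We determine the fastest collapse that any rule can produce. For the mean distance to the collapsed state, and for its moments of order $r\le1$, the optimal rate is given by a max--min formula involving a single measurement step. An explicit feedback protocol attains it together with the best almost sure rate. We then allow arbitrary joint measurements of the probes. The optimal mean distance now decays as the $n$-th power of the largest fidelity between two conditional probe states. We obtain the optimal rate of every moment, and show that pairs of probe states determine it in general if and only if $r\ge1$. Degenerate measurements and the diffusive scaling are also treated.
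\end{abstract}

\section{Introduction}

An observable can be measured by sending probes past a quantum system and detecting only the probes. If the interaction preserves each vector of an orthonormal basis, whose elements are called pointer states, this is a quantum non-demolition (QND) measurement. The photon counting experiment of ref.~\cite{guerlin} is the standard example.

Write $Q_n(\alpha)$ for the population of the pointer state $\alpha$ after $n$ probes have been detected. For identical probes, $Q_n$ concentrates on a random pointer state $\Upsilon$ \cite{BB}. Bauer, Benoist and Bernard \cite{BBB} extended this to experiments in which the measurement method $o$ is selected at each step from a finite set $\cO$. They showed that, almost surely,
\begin{equation}\label{old}
Q_n(\alpha)=\exp\big(-n\overline S(\Upsilon|\alpha)+o(n)\big),\qquad\alpha\ne\Upsilon,
\end{equation}
with $\overline S$ an average of relative entropies. For this rate they assumed that the selection follows an ergodic, time independent Markov rule and that all outcome probabilities $p^o(i|\alpha)$ are positive. They observed on examples that the rate depends strongly on the rule. Here we remove these assumptions and find the best rule.

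We follow the collapse through the distance
\[
d_n:=\sqrt{1-Q_n(\Upsilon)}.
\]
This is the purified distance between the system state and its limit. For pure states it is the trace distance. The mean of $d_n$ is dominated by rare records, so it is not determined by (\ref{old}). We shall prove that its minimum over all feedback protocols is
\begin{equation}\label{intro1}
\inf\E\,d_n=\kappa^n e^{O(\sqrt n)},\qquad
\kappa=\max_{s}\ \min_{o\in\cO}\ \sum_i\prod_\alpha p^o(i|\alpha)^{s_\alpha},
\end{equation}
where $s$ runs over the probability vectors with all entries at most $1/2$. For $\E\,d_n^r$ with $0<r\le1$, the bound $1/2$ becomes $1-r/2$ (Theorem~\ref{th:mean}). For each such $r$, a single protocol attains this rate and also the best almost sure rate, whatever $\Upsilon$ is (Theorem~\ref{th:both}). On a toy model, every Markov rule covered by (\ref{old}) is exponentially slower in mean.

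We then optimize the detection of the probes as well. Suppose that the pointer state $\alpha$ leaves each probe in a state $\sigma_\alpha$, possibly mixed. Over all joint measurements of $n$ probes,
\begin{equation}\label{intro2}
\lim_{n\to\infty}\big(\inf\E\,d_n\big)^{1/n}=\max_{\alpha\ne\beta}\ \big\|\sqrt{\sigma_\alpha}\sqrt{\sigma_\beta}\big\|_1 .
\end{equation}
Theorem~\ref{th:joint} gives the corresponding limit for every moment $r>0$. For pure probes, which are those of ref.~\cite{BBB}, we also optimize over a list of probe preparations and find the optimum up to constant factors (Theorem~\ref{th:pure}).

The collapse theorem has been extended to continuous time \cite{BP}, to general spectra \cite{BCFFS}, and to the selection of sectors by instruments which are not QND \cite{ABP,BGP}. Refs.~\cite{ABP,BGP} prove, for a fixed instrument, that $\E\sum_{\alpha\ne\beta}\sqrt{Q_n(\alpha)Q_n(\beta)}$ decays exponentially; see \cite{BAGG} for a related result on purification. That quantity is comparable to $\E\,d_n$, so (\ref{intro1}) and (\ref{intro2}) give its best possible rates in the QND case. Measurement speed-up by feedback was studied in \cite{CWJ}. For a continuously monitored qubit with a controlled basis, the optimal decay of the impurity moments was obtained in \cite{LWLM}, with bounds in higher dimension.

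In statistics, the best almost sure rate goes back to Chernoff \cite{chernoff}, and we claim no novelty for its value. The moment $r=2$ is comparable to the probability of misidentifying $\Upsilon$. With feedback, bounds on its exponent are given in \cite{NAV}. With joint measurements its exponent is the multiple quantum Chernoff distance \cite{NS,Li,CL}, which Theorem~\ref{th:joint} contains as an endpoint. For two pointer states, (\ref{intro2}) follows from \cite{FC}. The difficulty with more states is that one measurement has to serve all pairs. Our measurement refines the sequential one of Cheng and Liu \cite{CL}, and our feedback rule adapts the exponential weights method \cite{CBL}.

Section~\ref{sec:setting} sets up the model. Section~\ref{sec:feedback} treats feedback and section~\ref{sec:joint} joint measurements. Sections~\ref{sec:degen} and~\ref{sec:diff} deal with degeneracy and with the diffusive scaling. Three technical arguments are given in appendices.

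\section{QND measurements and Bayesian updating}\label{sec:setting}

\subsection{Methods and protocols}

The set $\cS$ of pointer states has $K\ge2$ elements, with initial populations $q_0(\alpha)>0$. A \emph{method} $o\in\cO$ has finitely many outcomes $i$, with probabilities $p^o(i|\alpha)$ which may vanish. We write $p^o(i)$ for the vector $(p^o(i|\alpha))_{\alpha\in\cS}$, and multiply vectors coordinatewise.

A \emph{protocol} draws the method $O_{n+1}$ from a finitely supported law, which may depend in any way on the record $(O_1,I_1,\dots,O_n,I_n)$ of past methods and outcomes. This record generates the $\sigma$-algebra $\cF_n$. Under $\PP_\alpha$, the outcome $I_{n+1}$ has law $p^{O_{n+1}}(\cdot|\alpha)$ given $\cF_n$ and $O_{n+1}$.

The law $\PP$ is obtained by drawing $\Upsilon$ according to $q_0$, and then the record according to $\PP_\Upsilon$. Physically, $\Upsilon$ is the result that a final direct measurement of the system would give. It is the limit pointer state whenever collapse takes place \cite[section 4.2]{BBB}. The populations are $Q_n(\alpha)=\PP(\Upsilon=\alpha|\cF_n)$. If the method $o$ is used, then $Q_{n+1}=Q_np^o(i)/\pi(i)$ with probability $\pi(i)=\sum_\alpha Q_n(\alpha)p^o(i|\alpha)$. Hence, for any function $\Phi$ on $\mathbb R_+^{\cS}$ which is homogeneous of degree one,
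\begin{equation}\label{hom}
\E\big(\Phi(Q_{n+1})\,\big|\,\cF_n,\,O_{n+1}=o\big)=\sum_i\Phi\big(Q_np^o(i)\big).
\end{equation}

\subsection{Distance to the collapsed state}

Fix $r>0$ and set
\[
\theta:=\min(r/2,1),\qquad g(x):=x_{(1)}^{1-\theta}\,x_{(2)}^{\theta},
\]
where $x_{(1)}\ge x_{(2)}$ are the two largest coordinates of $x\in\mathbb R_+^{\cS}$. We use the convention $0^0=1$ for scalars. The function $g$ is homogeneous of degree one and nondecreasing in each coordinate.

\begin{lemma}\label{lem:g}
For $r\le2$,
\begin{equation}\label{gbounds}
g(Q_n)\le\E(d_n^r|\cF_n)\le\sum_{\alpha\ne\beta}Q_n(\alpha)Q_n(\beta)^\theta\le K^2g(Q_n).
\end{equation}
For every $r>0$, with constants depending only on $r$ and $q_0$,
\begin{equation}\label{Z}
\E\,d_n^r\asymp Z:=\sum_\omega g\big(P(\omega)\big).
\end{equation}
Here $\omega$ runs over the records of length $n$, and $P(\omega)$ has coordinates $P_\alpha(\omega):=\PP_\alpha(\omega)$.
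\end{lemma}

\begin{proof}
With $Q=Q_n$, the conditional expectation is $\sum_\alpha Q(\alpha)(1-Q(\alpha))^{r/2}$. The first inequality follows from $1-Q(\alpha)\ge Q_{(2)}$, and the second from the subadditivity of $t\mapsto t^\theta$. For the third, $Q(\alpha)Q(\beta)^\theta$ is at most $Q_{(1)}Q_{(2)}^\theta$ if $Q(\alpha)\ge Q(\beta)$, and at most $Q_{(2)}$ otherwise. Both are at most $g(Q)$. For $r>2$ we have $g(Q)=Q_{(2)}$. The upper bound persists since $d_n\le1$, and the second largest population contributes at least $2^{-r/2}Q_{(2)}$. Finally $\E\,g(Q_n)=\sum_\omega g(q_0P(\omega))$, which lies between $Z\min q_0$ and $Z$.
\end{proof}

For a given protocol, $Z$ does not involve $q_0$. The protocols below can therefore be run from a uniform trial distribution if $q_0$ is unknown, with the same rates.

\section{Convergence with arbitrary feedback}\label{sec:feedback}

Unless otherwise stated, $\cO$ is finite in this section. We call it \emph{non-degenerate} if for all $\alpha\ne\beta$ there is a method with $p^o(\cdot|\alpha)\ne p^o(\cdot|\beta)$.

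\subsection{Almost sure rates}

We first record what becomes of (\ref{old}) for a general protocol. The argument is standard. Set
\[
S^o(\gamma|\alpha):=\sum_ip^o(i|\gamma)\ln\frac{p^o(i|\gamma)}{p^o(i|\alpha)},\qquad
S_n(\gamma|\alpha):=\sum_{k=1}^nS^{O_k}(\gamma|\alpha).
\]
Let $A_\gamma$ be the set of $\alpha\ne\gamma$ for which all the $S^o(\gamma|\alpha)$ are finite. Following \cite{chernoff}, define
\begin{equation}\label{Sstar}
S_*(\gamma):=\max_\mu\ \min_{\alpha\in A_\gamma}\ \sum_o\mu(o)S^o(\gamma|\alpha),
\end{equation}
where $\mu$ is a probability on $\cO$ and $\min\emptyset=\infty$.

\begin{proposition}\label{prop:as}
For every protocol, the following holds almost surely. If $S^o(\Upsilon|\alpha)=\infty$ for a method used infinitely often, then $Q_n(\alpha)=0$ eventually. If $\alpha\in A_\Upsilon$, then
\begin{equation}\label{lil}
\ell_n(\alpha):=\ln\frac{Q_n(\Upsilon)}{Q_n(\alpha)}=S_n(\Upsilon|\alpha)+O\big(1+S_n(\Upsilon|\alpha)^{3/5}\big).
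\end{equation}
Moreover $\limsup_n-\frac1n\ln d_n^2\le S_*(\Upsilon)$.
\end{proposition}

\begin{proof}
Work under $\PP_\gamma$. Draw in advance, for each $o$, an i.i.d.\ sequence with law $p^o(\cdot|\gamma)$, and let the $j$-th use of $o$ return its $j$-th term. If $S^o(\gamma|\alpha)=\infty$, this sequence contains an outcome which is impossible under $\alpha$. If $\alpha\in A_\gamma$, then $\ell_n(\alpha)-\ell_0(\alpha)$ is a sum over $o$ of random walks with bounded steps of mean $S^o(\gamma|\alpha)$, each evaluated at the number of uses of $o$. A walk with zero mean vanishes identically. For the others the number of uses is $O(S_n)$, and the law of the iterated logarithm gives (\ref{lil}). The last claim follows from $d_n^2\ge(1+e^{\ell_n(\alpha)})^{-1}$ and $\min_{\alpha\in A_\gamma}S_n(\gamma|\alpha)\le nS_*(\gamma)$.
\end{proof}

In particular, if all outcome probabilities are positive, collapse occurs exactly when $S_n(\Upsilon|\alpha)\to\infty$ for every $\alpha\ne\Upsilon$.

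\subsection{The optimal rate in mean}\label{sec:mean}

Let $0<r\le1$, so that $\theta=r/2\le1/2$. Write $x^s:=\prod_\alpha x_\alpha^{s_\alpha}$ and define
\[
\Delta_r:=\Big\{s\in[0,1-\theta]^{\cS}:\ \sum_\alpha s_\alpha=1\Big\},\qquad
m^o(s):=\sum_ip^o(i)^s,\qquad
\kappa:=\max_{s\in\Delta_r}\min_{o\in\cO}m^o(s).
\]
The function $m^o$ is the Hellinger transform of the method $o$. It is upper semicontinuous, so the maximum is attained. Each $s\in\Delta_r$ charges at least two states. By the arithmetic--geometric mean inequality, $\kappa\le1$, and $\kappa<1$ if $\cO$ is non-degenerate.

\begin{theorem}\label{th:mean}
Let $0<r\le1$. Every protocol satisfies
\[
\E\,d_n^r\ge(\min q_0)\,\kappa^n.
\]
If $\kappa>0$, the deterministic protocol described below satisfies $\E\,d_n^r\le\kappa^ne^{C\sqrt n}$ for all $n\ge1$ and some constant $C$. If $\kappa=0$, it achieves $d_{K-1}=0$.
\end{theorem}

For $\alpha\ne\beta$, consider the vector with entry $1-\theta$ at $\alpha$, entry $\theta$ at $\beta$, and zeros elsewhere. Let $V$ be this family of $K(K-1)$ vectors, indexed by ordered pairs. They are the vertices of $\Delta_r$, because at a vertex all coordinates but one lie in $\{0,1-\theta\}$. Since $\theta\le1/2$,
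\begin{equation}\label{convex}
g(x)=\max_{v\in V}x^v=\max_{s\in\Delta_r}x^s.
\end{equation}
Thus $\ln g$ is convex in $\ln x$. This is why a closed formula exists, as it does for Hamilton--Jacobi equations with convex data \cite{BE}. The proof below is direct.

\paragraph{Lower bound.}
Take $s$ attaining $\kappa$. By (\ref{hom}), a step with the method $o$ multiplies $Q_n^s$ on average by $m^o(s)\ge\kappa$. By (\ref{gbounds}) and (\ref{convex}), $\E\,d_n^r\ge\E\,Q_n^s\ge q_0^s\kappa^n\ge(\min q_0)\kappa^n$.

\paragraph{The protocol.}
For $0<\eta\le1$ and $x$ with at least two nonzero coordinates, set
\[
w_v:=\frac{x^{\eta v}}{\sum_{v'\in V}x^{\eta v'}},\qquad s_\eta(x):=\sum_{v\in V}w_v\,v\in\Delta_r .
\]
The vectors $s_\eta(x)$ and $x$ have the same support. The \emph{$\eta$-rule} at $x$ selects a method minimizing $m^o(s_\eta(x))$. If $x$ has only one nonzero coordinate, it selects any method. At step $n$, our protocol applies the $\eta_n$-rule at $Q_{n-1}$, with $\eta_n:=n^{-1/2}$.

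\paragraph{Upper bound.}
If $\kappa=0$, every outcome of the selected method removes a state from the support of $Q_n$, until only one is left. Assume now that $\kappa>0$. Let $z(x)$ be the number of zero coordinates of $x$, and set
\[
\Phi_\eta(x):=\eta^{z(x)}\Big(\frac1{|V|}\sum_{v\in V}x^{\eta v}\Big)^{1/\eta}.
\]
This function is homogeneous of degree one and nondecreasing in each coordinate. It is nondecreasing in $\eta$ by the power mean inequality, and
\begin{equation}\label{Phig}
\Phi_\eta\le g\le\eta^{-K}K^{2/\eta}\,\Phi_\eta .
\end{equation}
Let $J$ be the largest number of outcomes of a method. Let $b$ be the largest value of $\ln(p^o(i|\alpha)/p^o(i|\beta))$ with both probabilities nonzero. We claim that the method selected by the $\eta$-rule at $x$ satisfies
\begin{equation}\label{step}
\sum_i\Phi_\eta\big(xp^o(i)\big)\le\big(\kappa\,e^{\eta b^2/8}+J\eta\big)\,\Phi_\eta(x).
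\end{equation}
Both sides vanish unless $x$ has two nonzero coordinates. In that case put $s=s_\eta(x)$. If $p^o(i)$ vanishes somewhere on the support of $x$, then $z$ increases, and the term $i$ is at most $\eta\,\Phi_\eta(x)$. Otherwise the numbers $X_v=\ln p^o(i)^v$, for $w_v>0$, lie in an interval of length $b$ and have $w$-average $\ln p^o(i)^s$. Hoeffding's lemma gives
\[
\frac{\Phi_\eta(xp^o(i))}{\Phi_\eta(x)}=\Big(\sum_vw_ve^{\eta X_v}\Big)^{1/\eta}\le p^o(i)^s\,e^{\eta b^2/8}.
\]
Summing over $i$ and using $m^o(s)\le\kappa$ proves (\ref{step}).

The factor in (\ref{step}) is at most $\kappa e^{C_0\eta}$, with $C_0=b^2/8+J/\kappa$. By (\ref{hom}),
\[
\E\big(\Phi_{\eta_n}(Q_n)\,\big|\,\cF_{n-1}\big)\le\kappa\,e^{C_0\eta_n}\,\Phi_{\eta_n}(Q_{n-1}).
\]
Since $\Phi_{\eta_n}\le\Phi_{\eta_{n-1}}$, iteration gives $\E\,\Phi_{\eta_n}(Q_n)\le\kappa^ne^{2C_0\sqrt n}$. Equations (\ref{Phig}) and (\ref{gbounds}) complete the proof. \qed

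\medskip
When all probabilities are positive, $z(Q_n)=0$ and the term $J\eta$ is absent. The $\eta$-rule with fixed $\eta$ then gives
\begin{equation}\label{fixedeta}
\E\,d_n^r\le K^{2+2/\eta}\,\kappa^n\,e^{n\eta b^2/8}.
\end{equation}

\paragraph{Infinitely many methods or pointer states.}
For an arbitrary set $\cO$ we have
\begin{equation}\label{infinite}
\lim_{n\to\infty}\big(\inf\E\,d_n^r\big)^{1/n}=\kappa:=\sup_{s\in\Delta_r}\inf_{o\in\cO}m^o(s).
\end{equation}
The lower bound is unchanged. For the upper bound, finitely many of the open sets $\{m^o<\kappa+\varepsilon\}$ cover $\Delta_r$, and we apply Theorem~\ref{th:mean} to the corresponding methods.

Formula (\ref{infinite}) also holds for countable $\cS$, provided all probabilities are positive, $b<\infty$, and $\sum_\alpha q_0(\alpha)^\varepsilon<\infty$ for all $\varepsilon>0$. Thermal and coherent photon states satisfy the last condition. For the lower bound, finitely supported $s$ suffice, since $\ln m^o$ is $b$-Lipschitz in the $\ell^1$ norm. For the upper bound, replace $\Phi_\eta$ by $(\sum_vx^{\eta v})^{1/\eta}$. This is finite at $q_0$, and at $Q_n$ it dominates the sum in (\ref{gbounds}). Choosing $o$ with $m^o(s_\eta)\le\kappa+\varepsilon$ gives the factor $(\kappa+\varepsilon)e^{\eta b^2/8}$ per step. Then let $\varepsilon,\eta\to0$.

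\subsection{A protocol which is optimal in both senses}

The optimal rate in mean can be reached without slowing down the typical records.

\begin{theorem}\label{th:both}
Let $\cO$ be finite and non-degenerate, $0<r\le1$ and $\kappa>0$. There is a deterministic protocol such that
\[
\lim_{n\to\infty}(\E\,d_n^r)^{1/n}=\kappa
\qquad\text{and}\qquad
\lim_{n\to\infty}-\frac1n\ln\big(1-Q_n(\Upsilon)\big)=S_*(\Upsilon)\quad\text{almost surely}.
\]
No protocol improves on either limit.
\end{theorem}

The last sentence follows from Theorem~\ref{th:mean} and Proposition~\ref{prop:as}. The protocol uses the frequencies which are optimal in (\ref{Sstar}) while $g(Q_n)$ is not much larger than $\kappa^n$, and the $\eta_n$-rule otherwise. The proof is in Appendix~\ref{app:both}.

\subsection{Tuning the rate in a toy model}

Take $K\ge3$, $\cO=\cS$ and $r=1$. The method $o$ asks whether the pointer state is $o$, and the answer is wrong with probability $\varepsilon\in(0,1/2)$. A model of this kind is used in \cite{NAV}. Here $m^o(s)=\varphi(s_o)$, with
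\[
\varphi(t)=(1-\varepsilon)^t\varepsilon^{1-t}+\varepsilon^t(1-\varepsilon)^{1-t}.
\]
Since $\varphi$ decreases on $[0,1/2]$, we get $\kappa=\varphi(1/K)$.

In any prescribed sequence of $n$ methods, two methods $\alpha,\beta$ are used at most $2n/K$ times in total. Considering $\sqrt{Q_n(\alpha)Q_n(\beta)}$, we see that protocols without feedback cannot beat the factor $\varphi(1/2)^{2/K}$ per step. This exceeds $\kappa$, because $\ln\varphi$ is strictly convex and $\varphi(0)=1$.

No time independent Markov rule $c(o'|o,i)$ attains $\kappa$ either. For such a rule, $\E\,Q_n^s$ is computed from the $n$-th power of the matrix with entries $\sum_ip^o(i)^sc(o'|o,i)$. Restrict this matrix to a closed irreducible class which is reached with positive probability, and let $e^{\Lambda(s)}$ be its Perron eigenvalue. Then $\E\,d_n\ge{\rm const.}\,e^{n\Lambda(s)}$ for $s\in\Delta_1$. The function $\Lambda$ is analytic, and it is convex \cite{kingman}. The row sums show that it equals $\ln\kappa$ at the uniform vector and $0$ at the vertices of the probability simplex. If the rule were optimal, $\Lambda$ would reach its maximum over $\Delta_1$ at an interior point. It would then be constant on $\Delta_1$, hence on the whole simplex, which is a contradiction.

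\section{Joint measurement of the probes}\label{sec:joint}

\subsection{The optimal rate of every moment}

Suppose that the pointer state $\alpha$ leaves the accessible part of each probe in the density matrix $\sigma_\alpha$ on $\mathbb C^D$. Mixed states account for thermal probes and for losses. By purification, every family $(\sigma_\alpha)$ arises from some QND interaction. The most general way of reading $n$ probes is a positive operator valued measure (POVM) $(M_\omega)$, which we take with finitely many outcomes. Then $P_\alpha(\omega)=\Tr M_\omega\sigma_\alpha^{\otimes n}$, and Lemma~\ref{lem:g} applies. Let $\cE_n(r)$ be the infimum of $\E\,d_n^r$ over these POVMs.

We use the trace functionals of the $\alpha$-$z$ R\'enyi divergences \cite{AD},
\[
T_{a,z}(A,B):=\Tr\big(B^{\frac{1-a}{2z}}A^{\frac az}B^{\frac{1-a}{2z}}\big)^z,
\]
with operator powers taken on supports. The fidelity is $F(A,B):=T_{1/2,1/2}(A,B)=\|\sqrt A\sqrt B\|_1$.

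\begin{theorem}\label{th:joint}
The limit $\chi(r):=\lim_n\cE_n(r)^{1/n}$ exists for all $r>0$. Recall that $\theta=\min(r/2,1)$.

(i) If $r\ge1$, then
\[
\chi(r)=\max_{\alpha\ne\beta}\ \min_{1-\theta\le a\le\theta}T_{a,\theta}(\sigma_\alpha,\sigma_\beta).
\]
In particular $\chi(1)=\max_{\alpha\ne\beta}F(\sigma_\alpha,\sigma_\beta)$.

(ii) If $r<1$, then $\chi(r)=\max\{\chi(1),\max_\gamma\tau_\gamma\}$, where
\[
\tau_\gamma:=\lim_{k\to\infty}T_{1-\theta,1-\theta}\Big(\sigma_\gamma^{\otimes k},\sum_{\alpha\ne\gamma}\sigma_\alpha^{\otimes k}\Big)^{1/k}.
\]

(iii) For every $r<1$, there are three probe states for which $\chi(r)$ is strictly larger than its value for each of the three pairs.
\end{theorem}

Thus the reduction to pairs in (i) holds on the largest possible range. We prove (i) here. Parts (ii) and (iii) are proved in Appendix~\ref{app:small}, using (i) and Theorem~\ref{th:mean}.

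Joint measurements are needed in general. Take three qubit states with Bloch vectors $\varepsilon\mathbf n_\alpha$, the $\mathbf n_\alpha$ being unit vectors at mutual angles $2\pi/3$. A POVM on one probe has $p(i|\alpha)=w_i(1+\varepsilon\,\mathbf n_\alpha\cdot\mathbf u_i)$, with $\sum_iw_i=1$ and $|\mathbf u_i|\le1$. The product of the three brackets is at least $1-\frac34\varepsilon^2-\frac14\varepsilon^3$. By (\ref{infinite}) with uniform $s$, reading the probes one at a time with any feedback gives $\E\,d_n$ a decay rate of at most $\frac14\varepsilon^2+O(\varepsilon^3)$. On the other hand $F^2=1-\frac34\varepsilon^2$, so joint measurements reach $\frac38\varepsilon^2+O(\varepsilon^4)$.

\subsection{Derivation for $r\ge1$}\label{sec:deriv}

\subsubsection{Preparation}

Here $1/2\le\theta\le1$. For $x,y\ge0$, set
\[
f(x,y):=\max(x,y)^{1-\theta}\min(x,y)^\theta=\min_{1-\theta\le a\le\theta}x^ay^{1-a}.
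\]
The second form shows that $f$ is nondecreasing, concave and homogeneous of degree one, hence superadditive. It also shows that $f(\lambda x,\mu y)\ge f(\lambda,\mu)f(x,y)$.

Let $\nu(X):=\Tr(XX^\dagger)^\theta=\|X\|_{2\theta}^{2\theta}$. Multiplying $X$ by a contraction, on either side, does not increase $\nu$. We shall also use
\begin{equation}\label{matrix}
\nu\Big(\sum_{j=1}^NX_j\Big)\le N\sum_{j=1}^N\nu(X_j),\qquad
\Tr\Big(\sum_jB_j\Big)^\theta\le\sum_j\Tr B_j^\theta\quad(B_j\ge0).
\end{equation}
The first inequality follows from the triangle inequality, and the second is Rotfel'd's \cite{bhatia}.

Write $\sigma_\alpha^{\otimes n}=\sum_\lambda\lambda\,\Pi_{\alpha,\lambda}$, the sum running over the distinct nonzero eigenvalues. There are at most $(n+1)^D$ of them. Define
\[
W_n(\alpha,\beta):=\sum_{\lambda,\mu}f(\lambda,\mu)\,\nu(\Pi_{\alpha,\lambda}\Pi_{\beta,\mu}).
\]
Appendix~\ref{app:W} shows that
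\begin{equation}\label{Wlim}
\lim_{n\to\infty}W_n(\alpha,\beta)^{1/n}=\min_{1-\theta\le a\le\theta}T_{a,\theta}(\sigma_\alpha,\sigma_\beta).
\end{equation}
By (\ref{Z}), it remains to prove that $\inf Z$ and $\max_{\alpha\ne\beta}W_n(\alpha,\beta)$ agree up to factors polynomial in $n$.

\subsubsection{A bound for all measurements}

Let $u,v$ be unit vectors, and set $x_\omega=\langle u|M_\omega|u\rangle$ and $y_\omega=\langle v|M_\omega|v\rangle$. The Cauchy--Schwarz inequality gives $|\langle u|v\rangle|\le\sum_\omega\sqrt{x_\omega y_\omega}$. Now $\sqrt{xy}=f(x,y)^{1/(2\theta)}\max(x,y)^{1-1/(2\theta)}$, and $\sum_\omega\max(x_\omega,y_\omega)\le2$. H\"older's inequality therefore yields
\begin{equation}\label{purepair}
\sum_\omega f(x_\omega,y_\omega)\ge\tfrac12|\langle u|v\rangle|^{2\theta}.
\end{equation}
For two projectors, take a singular value decomposition $\Pi\Pi'=\sum_jc_j|u_j\rangle\langle v_j|$ with $c_j>0$. Then $\Pi\ge\sum_j|u_j\rangle\langle u_j|$, $\Pi'\ge\sum_j|v_j\rangle\langle v_j|$ and $\langle u_j|v_j\rangle=c_j$. Superadditivity and (\ref{purepair}) give
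\[
\sum_\omega f(\Tr M_\omega\Pi,\Tr M_\omega\Pi')\ge\tfrac12\sum_jc_j^{2\theta}=\tfrac12\nu(\Pi\Pi').
\]
We have $g(P)\ge f(P_\alpha,P_\beta)$ for $\alpha\ne\beta$, and $\sigma_\alpha^{\otimes n}\ge\lambda\Pi_{\alpha,\lambda}$. Hence $Z$ is at least half of each term of $W_n(\alpha,\beta)$, and
\[
Z\ge\tfrac12(n+1)^{-2D}\,W_n(\alpha,\beta).
\]

\subsubsection{A measurement which serves all pairs}

List the spectral data of all the $\sigma_\alpha^{\otimes n}$ as $(\lambda_j,\Pi_j)_{j\le N}$, with $\lambda_1\ge\dots\ge\lambda_N$ and $N\le K(n+1)^D$. Add $\lambda_{N+1}=0$ and $\Pi_{N+1}=\mathbb I$.

The first stage is the sequential measurement of \cite{CL}, with the ordering introduced in \cite{Li}. We test $\Pi_1,\Pi_2,\dots$ in turn and stop at the first positive answer. With $\bar\Pi=\mathbb I-\Pi$, the Kraus operators are
\[
R_j:=\Pi_j\bar\Pi_{j-1}\cdots\bar\Pi_1,\qquad\sum_{j=1}^{N+1}R_j^\dagger R_j=\mathbb I.
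\]
We add a second stage. After the result $j$, we measure in an orthonormal eigenbasis of
\[
B_j:=\sum_{k\le N,\ k\ne j}\lambda_k\,R_j\Pi_kR_j^\dagger .
\]
Consider an outcome $\omega=(j,e)$, where $e$ has eigenvalue $y$. Then $P_\alpha(\omega)=\langle e|R_j\sigma_\alpha^{\otimes n}R_j^\dagger|e\rangle$. This is at most $\lambda_j+y$ for the pointer state to which the index $j$ belongs, if any, and at most $y$ for all the others. Hence
\[
g(P(\omega))\le(\lambda_j+y)^{1-\theta}y^\theta\le\lambda_j^{1-\theta}y^\theta+y.
\]
Sum over $e$ and $j$. Using (\ref{matrix}), and $\Tr XX^\dagger\le\nu(X)$ for a contraction $X$, we get
\begin{equation}\label{Zup}
Z\le\sum_{j=1}^{N+1}\ \sum_{k\le N,\ k\ne j}\big(\lambda_j^{1-\theta}\lambda_k^\theta+\lambda_k\big)\,\nu(R_j\Pi_k).
\end{equation}
We expand $R_j\Pi_k$ by means of the telescoping identity
\[
\bar\Pi_{l-1}\cdots\bar\Pi_1=\mathbb I-\sum_{i<l}\bar\Pi_{l-1}\cdots\bar\Pi_{i+1}\Pi_i .
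\]
For $k>j$, take $l=j$. For $k<j$, take $l=k$ and use $\bar\Pi_k\Pi_k=0$. In both cases
\[
R_j\Pi_k=\sum_{i\le j,\ i<k}C_i\,\Pi_i\Pi_k
\]
for some contractions $C_i$. Every index $i$ in this sum has $\lambda_i\ge\max(\lambda_j,\lambda_k)$, so the bracket in (\ref{Zup}) is at most $2f(\lambda_i,\lambda_k)$. By (\ref{matrix}),
\[
Z\le2N(N+1)\sum_{i<k\le N}f(\lambda_i,\lambda_k)\,\nu(\Pi_i\Pi_k)=N(N+1)\sum_{\alpha\ne\beta}W_n(\alpha,\beta).
\]
The last equality holds because distinct projectors of the same pointer state are orthogonal. This proves Theorem~\ref{th:joint}(i). \qed

\subsection{Pure probes and different preparations}

We return to pure probes. A finite list of preparations is given, each consisting of an initial probe state and an interaction. The preparation $j$ leaves a fresh probe in the vector $\psi_\alpha^j$. The experimenter may store the outgoing probes, apply any instruments to them, and choose each preparation from the outcomes obtained so far. Set
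\[
c:=\max_{\alpha\ne\beta}\min_j|\langle\psi^j_\alpha|\psi^j_\beta\rangle|,
\]
and assume that $0<c<1$.

\begin{theorem}\label{th:pure}
Over all such strategies, and up to factors independent of $n$, the infimum of $\E\,d_n^r$ is $c^n$ for $r\le1$, $c^{rn}$ for $1\le r\le2$, and $c^{2n}$ for $r\ge2$.
\end{theorem}

\begin{proof}
Let $\alpha,\beta$ and $j_*$ realize $c$. For each $j$, choose unit vectors $\phi_\alpha,\phi_\beta$ with scalar product $\langle\psi^{j_*}_\alpha|\psi^{j_*}_\beta\rangle/\langle\psi^j_\alpha|\psi^j_\beta\rangle$. The map $\psi_\gamma^{j_*}\mapsto\psi^j_\gamma\otimes\phi_\gamma$, $\gamma=\alpha,\beta$, extends to an isometry. Under $\PP_\alpha$ and $\PP_\beta$, every strategy is therefore simulated by a POVM on two vectors with overlap $c^n$. For $r\ge1$ the lower bound follows from (\ref{purepair}) and (\ref{Z}). For $r<1$, use $d_n^r\ge d_n$.

Conversely, first use each preparation $m$ times, where $c^m\le1/(K-1)$. The Gram matrix $G$ of the resulting $K$ vectors has $|G_{\alpha\beta}|\le1/(K-1)$ for $\alpha\ne\beta$. We split it into blocks of size two, in the spirit of \cite{JRS}. Attach to each unordered pair $\{\alpha,\beta\}$ a copy of $\mathbb C^2$, containing unit vectors $\xi_\alpha^{\alpha\beta},\xi_\beta^{\alpha\beta}$ with scalar product $(K-1)G_{\alpha\beta}$. In the direct sum, the vectors $(K-1)^{-1/2}\sum_{\beta\ne\alpha}\xi^{\alpha\beta}_\alpha$ have Gram matrix $G$. So we can map the probes isometrically to this sum and measure the summand. Only two candidates remain.

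Spend the other probes on the best preparation for this pair. The two possible vectors have overlap $c'=O(c^n)$. For $r\ge1$, measure the projector on one of them, which contributes at most $c'^{\,2\theta}$ to $Z$. For $r<1$, use unambiguous discrimination \cite{peres}, which identifies the vector except with probability $c'$ under either hypothesis. This contributes at most $c'$.
\end{proof}

With one preparation and $r\le1$, the same exponential rate is reached without storing probes. Given $s\in\Delta_r$, pick $\gamma$ with $0<s_\gamma\le1/2$, and measure one probe in a basis containing $\psi_\gamma$. This method has $m(s)\le c^{2(1-s_\gamma)}\le c$, and Theorem~\ref{th:mean} applies to these $K$ methods.

\medskip
Two problems are not solved here. One is the optimal choice among several mixed preparations with joint readout. The other is the case of a prescribed set $\cO$ with $r>1$, where (\ref{convex}) fails. There, Theorem~\ref{th:mean} and Jensen's inequality only place the optimal factor per step between $\kappa^{\min(r,2)}$ and $\kappa$, with $\kappa$ computed at $r=1$.

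\section{Degeneracy and the density matrix}\label{sec:degen}

Consider pure probes with Von Neumann readout, and let $\cO$ be degenerate. Group into sectors the pointer states that no method separates, and discard the unpopulated sectors. Let $\cS$ now label the sectors, with projectors $\mathrm P_\alpha$ and populations $Q_n(\alpha)$. This is a non-degenerate model, to which section~\ref{sec:feedback} applies.

By \cite[section 5.2]{BBB}, conjugating the system state by a diagonal unitary computed from the record gives
\[
\widetilde\rho_n=\sum_{\alpha,\beta}\sqrt{\frac{Q_n(\alpha)Q_n(\beta)}{q_0(\alpha)q_0(\beta)}}\ \mathrm P_\alpha\rho_0\mathrm P_\beta .
\]
The collapsed state is $\widetilde\rho_\infty=\mathrm P_\Upsilon\rho_0\mathrm P_\Upsilon/q_0(\Upsilon)$. Since $\mathrm P_\Upsilon\widetilde\rho_n\mathrm P_\Upsilon=Q_n(\Upsilon)\widetilde\rho_\infty$, we have
\[
d_n=\sqrt{1-F(\widetilde\rho_n,\widetilde\rho_\infty)^2}\ \ge\ \tfrac12\|\widetilde\rho_n-\widetilde\rho_\infty\|_1,
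\]
the inequality being that of Fuchs and van de Graaf. Theorems~\ref{th:mean} and~\ref{th:both} thus give the optimal convergence rates of the whole density matrix in purified distance.

Suppose moreover that all the blocks $\mathrm P_\alpha\rho_0\mathrm P_\beta$ are nonzero, as is the case for pure $\rho_0$. Looking at single blocks, the trace norm is at least $1-Q_n(\Upsilon)$, and at least a constant times $\max_{\alpha\ne\Upsilon}\sqrt{Q_n(\Upsilon)Q_n(\alpha)}$. It is then comparable to $d_n$, and the same rates are optimal in trace distance.

\section{Diffusive scaling}\label{sec:diff}

Let $\cO$ be finite and $r\le1$. As in \cite[section 6]{BBB}, suppose that a step lasts a time $\delta$ and that
\[
p^o(i|\alpha)=p_0^o(i)\big(1+\sqrt\delta\,\Gamma^o_\delta(i|\alpha)\big),
\]
with $p_0^o(i)>0$ and $\Gamma^o_\delta\to\Gamma^o$ as $\delta\to0$. Expanding to second order, and using $\sum_ip_0^o(i)\Gamma^o_\delta(i|\alpha)=0$, we find uniformly in $s$
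\[
m^o(s)=1-\frac\delta2\sum_ip_0^o(i)\operatorname{Var}_s\Gamma^o(i|\cdot)+o(\delta).
\]
Here $\operatorname{Var}_s$ is the variance when $\alpha$ has law $s$. Thus $\kappa=1-R\delta+o(\delta)$, where
\[
R:=\frac12\min_{s\in\Delta_r}\max_{o\in\cO}\sum_ip_0^o(i)\operatorname{Var}_s\Gamma^o(i|\cdot).
\]
Moreover $b=O(\sqrt\delta)$. For $t\ge1$, apply the lower bound of Theorem~\ref{th:mean}, and (\ref{fixedeta}) with $\eta=t^{-1/2}$. As $\delta\to0$, all limit points of $\inf\E\,d^r_{\lfloor t/\delta\rfloor}$ lie between $(\min q_0)e^{-Rt}$ and $e^{-Rt+C\sqrt t}$, with $C$ independent of $t$. The optimal rate per unit time is therefore $R$.

\appendix

\section{Details for the combined protocol}\label{app:both}

We prove Theorem~\ref{th:both}. For each $\gamma$, take $\mu_\gamma$ optimal in (\ref{Sstar}). Fix a sequence $o_\gamma(1),o_\gamma(2),\dots$ whose first $n$ terms contain each method $o$ a number $n\mu_\gamma(o)+O(n^{3/5})$ of times.

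The steps whose index is a perfect square run cyclically through $\cO$; such sparse exploration is also used in \cite{NAV}. The other steps depend on a mode. In mode I, step $n$ follows the $\eta_n$-rule. In mode II it uses $o_\gamma(n)$, where $\gamma$ maximizes $Q_{n-1}$. We start in mode I. After step $n$, we pass
\[
\text{from I to II if }\ g(Q_n)\le\kappa^ne^{n^{2/3}},\qquad
\text{from II to I if }\ g(Q_n)>\kappa^ne^{2n^{2/3}}.
\]

\paragraph{Rate in mean.}
By (\ref{hom}) and monotonicity, any step multiplies $g$ or $\Phi_\eta$ on average by at most $J$. Let $H_{m,n}$ be the event that steps $m+1,\dots,n$ are all made in mode I. The mode of step $k$ is $\cF_{k-1}$-measurable, and there are at most $\sqrt n$ exploration steps. The iteration of section~\ref{sec:mean} therefore gives
\begin{equation}\label{run}
\E\big(g(Q_n)\mathbf 1_{H_{m,n}}\,\big|\,\cF_m\big)\le g(Q_m)\,\kappa^{n-m}e^{C\sqrt n},\qquad0\le m\le n.
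\end{equation}
Either $H_{0,n}$ holds, or there is a last step $m+1\le n$ made in mode II. In the second case $g(Q_m)\le\kappa^me^{2n^{2/3}}$, and $H_{m+1,n}$ holds. Summing over $m$,
\[
\E\,g(Q_n)\le\kappa^ne^{C\sqrt n}\big(1+nJ\kappa^{-1}e^{2n^{2/3}}\big).
\]
With Theorem~\ref{th:mean}, this gives the first limit. By Markov's inequality and the Borel--Cantelli lemma, $\liminf-\frac\theta n\ln d_n^2\ge-\ln\kappa$ almost surely. Proposition~\ref{prop:as} then implies
\begin{equation}\label{compare}
\theta S_*(\gamma)\ge-\ln\kappa\qquad\text{for every }\gamma.
\end{equation}

\paragraph{Almost sure rate.}
For $n>m$, the event $H_{m,n+1}$ requires $g(Q_n)>\kappa^ne^{n^{2/3}}$. By (\ref{run}), its probability is at most $\kappa^{-m}e^{C\sqrt n-n^{2/3}}$, which tends to zero. So every stay in mode I ends.

All methods are used infinitely often. By Proposition~\ref{prop:as} and non-degeneracy, $Q_n(\Upsilon)\to1$, and eventually $Q_n$ vanishes outside $A_\Upsilon\cup\{\Upsilon\}$. If $A_\Upsilon$ is empty, we are done. Otherwise, for large $n$,
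\[
g(Q_n)=Q_n(\Upsilon)\max_{\alpha\in A_\Upsilon}e^{-\theta\ell_n(\alpha)}.
\]
Suppose that mode II is entered after a late step $m$, and that steps $m+1,\dots,n$ are made in it. By (\ref{lil}),
\[
\ell_n(\alpha)-\ell_m(\alpha)\ge(n-m)S_*(\Upsilon)-O(n^{3/5}),\qquad\alpha\in A_\Upsilon,
\]
with a random constant independent of $m$ and $n$. Together with (\ref{compare}), this gives
\[
g(Q_n)\le g(Q_m)\,\kappa^{n-m}e^{O(n^{3/5})}\le\kappa^ne^{2n^{2/3}}
\]
once $m$ is large enough. A late stay in mode II thus never ends. The protocol eventually remains in mode II, the frequencies of the methods tend to $\mu_\Upsilon$, and (\ref{lil}) gives the second limit. \qed

\section{The exponential rate of $W_n$}\label{app:W}

We prove (\ref{Wlim}). If $\sigma_\alpha\sigma_\beta=0$, both sides vanish. Otherwise set $\psi(a)=\ln T_{a,\theta}(\sigma_\alpha,\sigma_\beta)$ for real $a$. The matrix raised to the power $\theta$ in $T_{a,\theta}$ is analytic in $a$ and has constant rank. Its nonzero eigenvalues therefore stay locally away from zero, and $\psi$ is differentiable.

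The operator $X=(\sigma_\alpha^{\otimes n})^{a/(2\theta)}(\sigma_\beta^{\otimes n})^{(1-a)/(2\theta)}$ has $\nu(X)=e^{n\psi(a)}$. It is the sum of the polynomially many blocks $\Pi_{\alpha,\lambda}X\Pi_{\beta,\mu}$, and $\nu$ of each block is at most $\nu(X)$. By (\ref{matrix}),
\begin{equation}\label{Y}
Y_n(a):=\sum_{\lambda,\mu}\lambda^a\mu^{1-a}\,\nu(\Pi_{\alpha,\lambda}\Pi_{\beta,\mu})=e^{n\psi(a)+O(\ln n)}.
\end{equation}
Let $a_*$ minimize $\psi$ on $[1-\theta,\theta]$. Clearly $W_n\le Y_n(a_*)$.

For the reverse bound, normalize the terms of $Y_n(a_*)$ to a probability on the pairs $(\lambda,\mu)$, and set $L=\frac1n\ln(\lambda/\mu)$. By (\ref{Y}), the mean of $e^{tnL}$ is $\exp(n\psi(a_*+t)-n\psi(a_*)+O(\ln n))$. Markov's inequality, with small $t$ of either sign, shows that $L\to\psi'(a_*)$ in probability. Since $(a-a_*)\psi'(a_*)\ge0$ on $[1-\theta,\theta]$,
\[
f(\lambda,\mu)=\lambda^{a_*}\mu^{1-a_*}\min_{1-\theta\le a\le\theta}e^{n(a-a_*)L}\ge\lambda^{a_*}\mu^{1-a_*}e^{-n|L-\psi'(a_*)|}.
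\]
Hence $W_n\ge\frac12e^{-n\varepsilon}Y_n(a_*)$ for any $\varepsilon>0$ and all large $n$. \qed

\section{Joint measurements for $r<1$}\label{app:small}

For $1/2\le a<1$, write $T_a:=T_{a,a}$ and $t=(1-a)/a\in(0,1]$. Then
\[
T_a(A,B)=\Tr\big(A^{1/2}B^tA^{1/2}\big)^a .
\]
This is multiplicative under tensor products, and nondecreasing in $B$ by operator monotonicity of $B\mapsto B^t$. The data processing inequality of Frank and Lieb \cite{FL} gives, for $A,B\ge0$ and any POVM,
\begin{equation}\label{dpi}
\sum_\omega(\Tr M_\omega A)^a(\Tr M_\omega B)^{1-a}\ge T_a(A,B).
\end{equation}

\paragraph{Proof of Theorem~\ref{th:joint}(ii).}
For given $\gamma$, put $A_k=\sigma_\gamma^{\otimes k}$, $B_k=\sum_{\alpha\ne\gamma}\sigma_\alpha^{\otimes k}$ and $P'_\gamma=\sum_{\alpha\ne\gamma}P_\alpha$. Since $B_{k+l}\le B_k\otimes B_l$, the sequence $T_{1-\theta}(A_k,B_k)$ is submultiplicative, so $\tau_\gamma$ exists. By (\ref{convex}), $g(P)\ge P_\gamma^{1-\theta}(P'_\gamma/K)^\theta$. Then (\ref{dpi}) gives $\liminf\cE_n(r)^{1/n}\ge\tau_\gamma$. Also $\cE_n(r)\ge\cE_n(1)$. This proves the lower bound.

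For the upper bound we define $K+1$ methods, each acting on a block of $k$ probes. The method $o_*$ is the measurement of section~\ref{sec:deriv}, for which $\sum_\omega(P_{(1)}P_{(2)})^{1/2}\le(\chi(1)+o(1))^k$. The method $o_\gamma$ is a pinching measurement, as in \cite{HT}. It measures the spectral projectors $E_\mu$ of $B_k$, and then an eigenbasis of $E_\mu A_kE_\mu$. The $E_\mu$ are linearly independent and permutation invariant, so there are at most $(k+1)^{D^2}$ of them. Since $\mu^tE_\mu\le B_k^t$, this method satisfies, for every $a\in[1/2,1)$,
\begin{equation}\label{pinch}
\sum_\omega P_\gamma^a(P_\gamma')^{1-a}=\sum_\mu\Tr\big(A_k^{1/2}\mu^tE_\mu A_k^{1/2}\big)^a\le(k+1)^{D^2}\,T_a(A_k,B_k).
\end{equation}

Let $s\in\Delta_r$. If $s\in\Delta_1$, then $m^{o_*}(s)\le(\chi(1)+o(1))^k$ by (\ref{convex}) at $r=1$. Otherwise $1/2<s_\gamma\le1-\theta$ for some $\gamma$, and
\[
P^s\le P_\gamma^{s_\gamma}(P'_\gamma)^{1-s_\gamma}\le(P_\gamma P'_\gamma)^{1/2}+P_\gamma^{1-\theta}(P'_\gamma)^\theta .
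\]
By Rotfel'd's inequality, $T_{1/2}(A_k,B_k)\le K\chi(1)^k$. So (\ref{pinch}) gives
\[
m^{o_\gamma}(s)\le(k+1)^{D^2}\big(K\chi(1)^k+T_{1-\theta}(A_k,B_k)\big).
\]
The constant $\kappa_k$ of these $K+1$ methods therefore satisfies $\limsup_k\kappa_k^{1/k}\le\max\{\chi(1),\max_\gamma\tau_\gamma\}$. Running the protocol of Theorem~\ref{th:mean} on $\lfloor n/k\rfloor$ blocks is a POVM on $n$ probes. Hence $\limsup_n\cE_n(r)^{1/n}\le\kappa_k^{1/k}$ for every $k$. \qed

\paragraph{Proof of Theorem~\ref{th:joint}(iii).}
We bound a sum of tensor powers from below by the tensor power of a geometric mean. This idea is due to Mosonyi, Szil\'agyi and Weiner \cite{MSW}. Take $a=1-\theta>1/2$, so that $t<1$. On $\mathbb C^2$, set
\[
A=|e_1\rangle\langle e_1|,\qquad B(u)=\begin{pmatrix}1&1\\1&1+u\end{pmatrix},\qquad h(u)=\langle e_1|B(u)^t|e_1\rangle^{1/t}.
\]
Then $T_a(A,wB(u))=(w\,h(u))^\theta$ for $w>0$. Strict concavity of $x\mapsto x^t$ gives $h(1)<1$. As $u\to\infty$, the smaller eigenvalue of $B(u)$ tends to $1$ and its eigenvector tends to $e_1$. Since $h\le1$, it follows that $h(u)\to1$. So we can fix $u$ such that
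\[
\zeta:=\frac{h(u)}{\sqrt{h(1)h(u^2)}}>1.
\]
Put $G_1=B(1)/h(1)$, $G_2=B(u^2)/h(u^2)$ and $G=B(u)/\sqrt{h(1)h(u^2)}$. The operator $B(u)^{\otimes k}$ is a polynomial in $u$ with positive semidefinite coefficients. The arithmetic--geometric mean inequality, applied term by term, gives $G^{\otimes k}\le G_1^{\otimes k}+G_2^{\otimes k}$.

For small $w>0$, define on $\mathbb C^2\oplus\mathbb C^2$ the states
\[
\sigma_j=wG_j\oplus(1-w\Tr G_j)|e_j\rangle\langle e_j|\quad(j=1,2),\qquad\sigma_3=A\oplus0.
\]
Then $\sigma_1^{\otimes k}+\sigma_2^{\otimes k}\ge(wG\oplus0)^{\otimes k}$, so $\chi(r)\ge\tau_3\ge(\zeta w)^\theta$.

By (ii), the value of $\chi(r)$ for a pair is the largest of $F(\sigma_\alpha,\sigma_\beta)$, $T_a(\sigma_\alpha,\sigma_\beta)$ and $T_a(\sigma_\beta,\sigma_\alpha)$. Here $T_a(\sigma_3,\sigma_j)=w^\theta$ for $j=1,2$, and all the other quantities are $O(w^{1/2})$. Since $\theta<1/2$, for small $w$ every pair has a value at most $w^\theta<(\zeta w)^\theta$. \qed

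\end{document}
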